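\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title{First eigenvalue of the Laplacian, M\"obius volume and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
We prove that the M\"obius volume of every closed $n$-manifold is at most
$\frac{16}9\Vol(S^n)$. No constant below $\frac32$ has this property. It follows
that the Friedlander--Nadirashvili invariant satisfies
$\nu(M)\le(16/9)^{2/n}\nu(S^n)$. When $M$ is obtained from the sphere by
surgeries of degree less than $\kappa$, non-conformal test maps give the finer
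bound $\nu(M)\le e^{5\kappa^2/n^3}\nu(S^n)$.

Keywords: first eigenvalue of the Laplacian, conformal volume, entropy,
surgeries, blow-ups.}

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge2$, and put
$\omega_n=\Vol(S^n)$. L.~Friedlander and N.~Nadirashvili \cite{FN} introduced the
invariant
\begin{equation}
\nu(M)=\inf_g\sup_{\tilde g\in[g]}\lambda_1(M,\tilde g)\Vol(M,\tilde g)^{2/n}
\end{equation}
and proved that $\nu(M)\ge\nu(S^n)=n\omega_n^{2/n}$. For surfaces, the work of
P.~Li and S.~T.~Yau \cite{LY}, A.~Girouard \cite{Gi}, R.~Petrides \cite{Pe}, and
M.~Karpukhin and V.~Medvedev \cite{KM} shows that the largest value of $\nu$ is
$\nu(\R P^2)=12\pi$. In general, P.~Jammes \cite{Ja} proved that $\nu(M)<c(n)$.
For $n\ge3$ his constant is not explicit, and it involves a choice of generators
of the cobordism groups.

Our first purpose is to obtain a small explicit constant for all manifolds.

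\begin{theorem}\label{th1}
Every closed manifold of dimension $n\ge2$ satisfies
$\nu(M)\le\left(\frac{16}9\right)^{2/n}\nu(S^n)$.
\end{theorem}

Our second purpose is to improve the order of the error when the topology of $M$
comes from low dimensions. A surgery has \emph{degree} $p$ if it is performed
along a $p$-sphere.

\begin{theorem}\label{th2}
Let $1\le\kappa\le n-2$. If $M$ is obtained from $S^n$ by finitely many surgeries
of degree less than $\kappa$, then
$$\nu(M)\le\left(1+\frac{\kappa(\kappa+2)}{2(n+1)(n-\kappa-1)}\right)^{1/n}\nu(S^n).$$
\end{theorem}

The hypothesis holds if $M$ bounds a manifold built from handles of index at most
$\kappa$. This includes the product of $S^{n-\kappa}$ with any closed
$\kappa$-manifold, and for $n\ge4$ every finitely presented group occurs as
$\pi_1(M)$ with $\kappa=2$. Let $\kappa(M)$ be the least $\kappa\le n$ for which
surgeries of degree less than $\kappa$ suffice, with $\kappa(M)=n$ if there is
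none. Using Theorem~\ref{th2} when $\kappa(M)<n/2$ and Theorem~\ref{th1}
otherwise, we get for every $M$
\begin{equation}
\nu(S^n)\le\nu(M)\le e^{5\kappa(M)^2/n^3}\,\nu(S^n).
\end{equation}

Theorem~\ref{th1} comes from a bound on the \emph{M\"obius volume} of \cite{Ja},
$$V_{\mathcal M}(M)=\inf_{\varphi}\sup_{\gamma}\Vol(\gamma\circ\varphi(M)),$$
where $\varphi$ runs over the immersions of $M$ into all spheres $S^N$ and
$\gamma$ over the M\"obius transformations of $S^N$. The link is the following
result of Li and Yau \cite{LY} and of A.~El~Soufi and S.~Ilias \cite{ESI}.

\begin{theorem}
For a conformal immersion $\varphi:(M,g)\to S^N$, one has
$\lambda_1(M,g)\Vol(M,g)^{2/n}\le n\sup_\gamma\Vol(\gamma\circ\varphi(M))^{2/n}$.
\end{theorem}

Hence $\nu(M)\le nV_{\mathcal M}(M)^{2/n}$, and Theorem~\ref{th1} follows from:

\begin{theorem}\label{th3}
Every closed manifold of dimension $n\ge2$ satisfies
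$V_{\mathcal M}(M)\le\frac{16}9\,\omega_n$. More precisely, for each $\delta>0$
it embeds in a Euclidean space with Colding--Minicozzi entropy less than
$\frac{16}9+\delta$.
\end{theorem}

Since $V_{\mathcal M}(\R P^2)=6\pi$ by \cite{LY}, the best constant valid in all
dimensions lies between $3/2$ and $16/9$. It is in particular less than $2$. An
immersion with a double point has
$\sup_\gamma\Vol(\gamma\circ\varphi(M))\ge2\omega_n$, so for every $M$ the
immersions which nearly realize $V_{\mathcal M}(M)$ are embeddings.

We keep the method of \cite{Ja}, surgery and cobordism, and add two operations:
real blow-ups in codimension~2 and complex blow-ups in real codimension~4.
Theorems of R.~Stong \cite{Stg} and S.~F\"uhring \cite{Fu} on bundles of
projective planes imply that every manifold is then reached from the sphere. The
two blow-ups are modelled on the self-shrinking M\"obius band of Y.-I.~Lee and
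M.-T.~Wang \cite{LW}, recently shown to be $F$-stable in \cite{BLZ}, and on the
Harvey--Lawson smoothing \cite{HL} of the Lawson--Osserman cone \cite{LO}. The
number $16/9$ is the density of that cone. Section~\ref{models} treats these
models, Section~\ref{all} the gluing and the topology, and Section~\ref{small}
proves Theorem~\ref{th2}.

We do not determine $\sup_M\nu(M)$ in any dimension $n\ge3$. We expect the order
$\kappa^2/n^3$ to be the true one for $\kappa\ge2$, but we prove no matching lower
bound.

\section{Local models}\label{models}

Call \emph{$d$-fold} a closed set $\Sigma\subset\R^N$ which is a $d$-dimensional
submanifold outside a closed set of zero $d$-volume, and which satisfies
\begin{equation}\label{growth}
\Vol(\Sigma\cap B(x,r))\le Cr^d\qquad\text{for all }x,r.
\end{equation}
Its \emph{entropy} \cite{CM} is
$$\Ent(\Sigma)=\sup_{x,\,t>0}F_{x,t}(\Sigma),\qquad
F_{x,t}(\Sigma)=(4\pi t)^{-d/2}\int_\Sigma e^{-|y-x|^2/4t}.$$
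It is invariant under similarities, and $\Ent(\R^k\times\Sigma)=\Ent(\Sigma)$. We
use three standard facts. The first two follow, in any codimension, from
Huisken's monotonicity formula \cite{Hu,CM}; for the third see \cite{St}.
\begin{itemize}
\item If $\Sigma$ is minimal, then $F_{x,t}(\Sigma)$ is nondecreasing in $t$. For
a minimal cone with vertex $0$, this gives $\Ent=F_{0,1}$.
\item If the mean curvature vector of $\Sigma$ is $-y^\perp/2$, then
$\Ent=F_{0,1}$.
\item $\Ent(S^k)\le\Lambda:=\sqrt{2\pi/e}<1.5204$ for all $k\ge1$.
\end{itemize}
J.~Bernstein \cite{Be} proved the following inequality for self-shrinkers.

\begin{lemma}\label{compare}
Let $M^n\subset\R^N\subset S^N$ be a closed submanifold. Then
$\sup_\gamma\Vol(\gamma(M))\le\omega_n\Ent(M)$.
\end{lemma}

\begin{proof}
Up to an isometry of $S^N$, we have $\gamma(y)=(y-x)/r$. The spherical volume of
$\gamma(M)$ is then the integral over $M$ of
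$$\left(\frac{2r}{r^2+|y-x|^2}\right)^n
=\frac{(2r)^n}{\Gamma(n)}\int_0^\infty\tau^{n-1}e^{-\tau r^2}e^{-\tau|y-x|^2}\,d\tau.$$
So it equals $\int F_{x,t}(M)\,d\varpi(t)$ for a positive measure $\varpi$
independent of $M$. Replacing $M$ by an $n$-plane through $x$ shows that $\varpi$
has mass $\omega_n$.
\end{proof}

We say that a sequence of $d$-folds $\Sigma_j\subset\R^N$ \emph{degenerates into}
a class $\mathcal C$ if two conditions hold:
\begin{itemize}
\item \eqref{growth} holds with a uniform constant;
\item for any rescalings $\sigma_j(y)=(y-x_j)/r_j$, a subsequence of
$\sigma_j(\Sigma_j)$ converges as varifolds to the empty set or to a set similar
to a member of $\mathcal C$.
\end{itemize}
Varifold convergence is the convergence of integrals of compactly supported
continuous functions of the point and the tangent plane. By \eqref{growth}, the
Gaussian tails are uniformly small. Rescaling at nearly optimal centres and scales
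therefore gives
\begin{equation}\label{usc}
\limsup_j\Ent(\Sigma_j)\le\sup_{\Sigma\in\mathcal C}\Ent(\Sigma).
\end{equation}

\subsection*{The neck of a surgery}

Let $m\ge2$. In $\R^m\times\R$, consider the cylinder $K_0=S^{m-1}\times\R$ and
the cones
$$K_c=\{(cy,-\sqrt{1-c^2}\,|y|):y\in\R^m\},\qquad 0<c\le1.$$
Fix a smooth nondecreasing function $\beta$ equal to $0$ on $(-\infty,0]$ and to
$\pi/2$ on $[1,\infty)$. For $L\ge1$, solve
$$a'=-a\cos\beta(\tau/L),\qquad z'=a\sin\beta(\tau/L),\qquad a(0)=1,\quad z(0)=0,$$
and put $N_L=\{(a(\tau)\xi,z(\tau)):\tau\in\R,\ \xi\in S^{m-1}\}$. This smooth
hypersurface is the exterior of the unit ball of $\R^m\times0$ for $\tau\le0$, and
a half-cylinder for $\tau\ge L$.

\begin{lemma}\label{neck}
As $L\to\infty$, $N_L$ degenerates into $\{K_c:0\le c\le1\}$. Moreover
$\Ent(K_c)\le1.7$ for all $c$ and $m$.
\end{lemma}

\begin{proof}
Both coordinates of the profile $(a,z)$ are monotone, so its length inside a disc
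of radius $r$ is at most $4r$. This gives \eqref{growth}. It also shows that,
after any rescaling, the spheres of radius at most $\delta$ contribute
$O(R\delta^{m-1})$ to the volume in $B(0,R)$.

Thus, unless the limit is empty, we may assume that $\sigma_j(N_{L_j})$ has a
point in a fixed ball, with parameter $\tau_j$, lying on a sphere whose radius
$a_j$ is bounded below. We may also assume $\cos\beta(\tau_j/L_j)\to c$. The angle
is asymptotically constant on $|\tau-\tau_j|\le R$, so at scale $a_j$ this part
converges in $C^1$ to a part of a copy of $K_c$. By monotonicity, when $R$ is
large the rest is far away at that scale, except that for $c>0$ the part
$\tau>\tau_j+R$ consists of spheres of small radius. So the limit is similar to
$K_c$ if $a_j$ is bounded, and to the plane $K_1$ if $a_j\to\infty$.

We have $\Ent(K_0)\le\Lambda$. For $c>0$, put $s=\sqrt{1-c^2}/c$. Since $K_c$ is a
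cone, it is enough to take $t=1$. For $x=(x',x'')$,
$$F_{x,1}(K_c)=\sqrt{\frac{1+s^2}{4\pi}}\int_0^\infty f(a)\,e^{-(sa+x'')^2/4}\,da,
\qquad f(a)=F_{x',1}(aS^{m-1}).$$
Here $\int f=\sqrt{4\pi}$ and $f\le\Lambda$. Using the first fact, the
Cauchy--Schwarz inequality, and the second fact respectively, we get
$$F_{x,1}(K_c)^2\le\min\left\{1+s^2,\ \frac{\Lambda(1+s^2)}{\sqrt2\,s},\
\Lambda^2(1+s^{-2})\right\}.$$
These three bounds are less than $1.7^2$ on $s\le1$, on $1\le s\le2$ and on
$s\ge2$ respectively.
\end{proof}

\subsection*{Blow-ups in dimensions 2 and 4}

Let $\K=\R$ or $\C$ and $\R^m=\K^2$. Put $G_2=O(2)$, and let $G_4\subset SO(4)$ be
generated by $U(2)$ and complex conjugation. The Hopf map
$$h(z,w)=(2z\bar w,|z|^2-|w|^2)$$
sends $S^{m-1}$ to the unit sphere of $E=\K\times\R$. It is equivariant for an
orthogonal action of $G_m$ on $E$. For a function $b\ge0$, put
$$Y[b]=\{(a\xi,b(a)h(\xi)):a\ge0,\ \xi\in S^{m-1}\}\subset\R^m\times E.$$
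If $b$ is a smooth function of $a^2$ with $b(0)>0$, then $Y[b]$ is a smooth
$G_m$-invariant submanifold, and its projection to $\K^2$ is the blow-up of the
origin. For $b(a)=sa$ it is a cone, denoted $C_s$.

Define $b_2$, $b_4\ge1$ and $s_2$, $s_4$ by
$$b_2^2=1+\frac{a^2}2,\quad s_2=\frac1{\sqrt2},\qquad
4(b_4^2-b_4^{-1/2})=5a^2,\quad s_4=\frac{\sqrt5}2.$$
Both $b_m$ are smooth functions of $a^2$. As $a\to\infty$, $b_m(a)/a$ and
$b_m'(a)$ tend to $s_m$, and $b_m''(a)=O(1/a)$.

\begin{lemma}\label{inner}
$\Ent(Y[b_m])\le16/9$ for $m=2,4$.
\end{lemma}

\begin{proof}
The surface $Y[b_2]$ is the Lee--Wang band, parametrized by
$$X=(X_1,X_2)=(\sqrt2\sinh\tau\,e^{i\theta},\cosh\tau\,e^{2i\theta}),\qquad\tau\ge0.$$
Put $u=\sinh\tau$ and $\Omega=2+3u^2$. The metric is $\Omega(d\tau^2+2d\theta^2)$,
and
$$\Delta X=\Omega^{-1}(\tfrac12X_1,-X_2),\qquad X^\perp=\Omega^{-1}(-X_1,2X_2).$$
So the mean curvature vector is $-X^\perp/2$. Since $|X|^2=1+3u^2$,
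$$\Ent(Y[b_2])=\frac{e^{-1/4}}{\sqrt2}\int_0^\infty
\frac{2+3u^2}{\sqrt{1+u^2}}\,e^{-3u^2/4}\,du.$$
The fraction equals $3(1+u^2)^{1/2}-(1+u^2)^{-1/2}$, which is concave in $u^2$.
The weight $e^{-3u^2/4}du$ has mass $\sqrt{\pi/3}$, and the mean of $u^2$ is
$2/3$. Jensen's inequality gives $\Ent(Y[b_2])\le e^{-1/4}\sqrt{8\pi/5}<1.75$.

For $m=4$, the profiles of $Y[b_4]$ and of $C_{s_4}$ are level curves of
$b(4b^2-5a^2)^2$. Harvey and Lawson \cite[\S IV.3]{HL} show that the corresponding
submanifolds are calibrated, hence minimal. Here is a direct check. The
$U(2)$-orbit over $(a,b)$ has volume $2\pi^2a(a^2+4b^2)$. The level curves are
tangent to $a(4b^2-a^2,4ab)$, which is the gradient of $2a^2b^2-a^4/4$ and has
norm $a(a^2+4b^2)$. They therefore minimize the length weighted by the orbit
volume.

By monotonicity, $\Ent(Y[b_4])=F_{0,1}(C_{s_4})$. This is the value of
$a(a^2+4b^2)$ at the unit vector $(2/3,\sqrt5/3)$, namely $16/9$.
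\end{proof}

To flatten these models at infinity, we must also control the intermediate cones,
which are not minimal.

\begin{lemma}\label{cones}
$\Ent(C_s)\le16/9$ for $0\le s\le s_m$.
\end{lemma}

\begin{proof}
Write $s=\tan\alpha$ and parametrize $C_s$ by
$$\Phi_\alpha(y)=(\cos\alpha\;y,\ \sin\alpha\,|y|\,h(y/|y|)),\qquad y\in\R^m.$$
Then $|\Phi_\alpha(y)|=|y|$. The Jacobian is a constant $v(\alpha)$, equal to
$\sqrt{1+3\sin^2\alpha}$ if $m=2$ and to $\cos\alpha\,(1+3\sin^2\alpha)$ if $m=4$.
Hence
$$F_{x,1}(C_s)=v(\alpha)\,e^{-|x|^2/4}\;\E\,e^{\langle x,\Phi_\alpha\rangle/2},$$
where $\E$ refers to the probability $(4\pi)^{-m/2}e^{-|y|^2/4}dy$.

Put $\alpha_1=\pi/2$ if $m=2$ and $\alpha_1=\arctan s_4$ if $m=4$. For $\alpha=0$
and $\alpha=\alpha_1$, the map $\Phi_\alpha$ parametrizes a plane, a doubly
covered plane, or the minimal cone $C_{s_4}$. For these values we therefore have
\begin{equation}\label{subgauss}
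\E\,e^{\langle x,\Phi_\alpha\rangle/2}\le e^{|x|^2/4}\qquad\text{for all }x.
\end{equation}
Let $0<\alpha<\alpha_1$ and $\theta=\sin^2\alpha/\sin^2\alpha_1$. Up to a linear
isometric embedding of the target, $\Phi_\alpha$ equals
$(\sqrt{1-\theta}\,\Phi_0,\sqrt\theta\,\Phi_{\alpha_1})$. For $x=(x_0,x_1)$,
H\"older's inequality bounds the left side of \eqref{subgauss} by
$$\left(\E\,e^{\langle x_0,\Phi_0\rangle/(2\sqrt{1-\theta})}\right)^{1-\theta}
\left(\E\,e^{\langle x_1,\Phi_{\alpha_1}\rangle/(2\sqrt\theta)}\right)^{\theta}
\le e^{|x_0|^2/4+|x_1|^2/4}.$$
So \eqref{subgauss} holds on all of $[0,\alpha_1]$, and $\Ent(C_s)=v(\alpha)$. For
$m=2$ and $s\le s_2$, this is at most $\sqrt2$. For $m=4$, it equals
$4\cos\alpha-3\cos^3\alpha\le16/9$.
\end{proof}

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and put
$$Y_L=Y[\chi(L^{-1}\log a)\,b_m(a)].$$
This is a $G_m$-invariant copy of the blow-up of $\K^2$, and it equals
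$\R^m\times0$ outside a compact set.

\begin{lemma}\label{flat}
$\limsup_{L\to\infty}\Ent(Y_L)\le16/9$.
\end{lemma}

\begin{proof}
By \eqref{usc} and Lemmas~\ref{inner} and~\ref{cones}, it suffices to show that
$Y_L$ degenerates into $\{Y[b_m]\}\cup\{C_s:0\le s\le s_m\}$. The part $a\le2$
does not depend on $L$. The part $a\ge1$ is a graph over a subset of $\R^m$, with
bounded gradient and with Hessian $O(1/a)$, uniformly in $L$. This gives
\eqref{growth}.

Unless the limit is empty, we may take $x_j\in Y_{L_j}$. If $r_j\to0$ or
$|x_j|/r_j\to\infty$, the limit is a plane. Otherwise we may assume that
$|x_j|=O(r_j)$ and that $r_j$ has a limit in $(0,\infty]$. A finite limit gives a
copy of $Y[b_m]$. If $r_j\to\infty$, a subsequence of the rescaled profiles
converges in $C^1_{\rm loc}(0,\infty)$ to $sa$, where
$s=s_m\lim\chi(L_j^{-1}\log r_j)$. By \eqref{growth} no volume concentrates at
the vertex, so the limit is a copy of $C_s$.
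\end{proof}

\section{Arbitrary dimension}\label{all}

A \emph{modification of codimension $m$} of $M^n$ is one of the following:
\begin{itemize}
\item a surgery along a framed sphere $Z$ of dimension $n-m$, with $m\ge2$;
\item for $m=2$ or $4$, a blow-up along a closed submanifold $Z$ whose normal
bundle is $P\times_{G_m}\K^2$ for a principal $G_m$-bundle $P$. Each normal fibre
is replaced by its blow-up at the origin.
\end{itemize}

\begin{proposition}\label{glue}
Let $M^n\subset\R^N$ be a closed submanifold, and let $M'$ be a modification of
codimension $m$. Fix $L$, and put $Y=N_L$ for a surgery and $Y=Y_L$ for a blow-up.
In some larger Euclidean space there are embedded copies $M_\varepsilon$ of $M'$
which degenerate, as $\varepsilon\to0$, into
$$\{M,\ \R^n,\ \R^{n-m}\times Y,\ \R^{n-m}\times K_0\}.$$
\end{proposition}

\begin{proof}
Let $\exp$ be the normal exponential map of $Z$ in $M$, and let $\delta>0$ be
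small.

For a blow-up, identify the normal bundle isometrically with $P\times_{G_m}\R^m$.
Embed $P\times_{G_m}E$ isometrically in a trivial bundle $Z\times\R^{N'}$. The map
$\Psi(y,e)=(\exp y,e)$ embeds a neighbourhood of the zero section of
$P\times_{G_m}(\R^m\times E)$ in $\R^N\times\R^{N'}$. We obtain $M_\varepsilon$ by
replacing the tube $\{|y|<\delta\}$ of $M$ with the image of the part
$\{|y|<\delta\}$ of $P\times_{G_m}\varepsilon Y$. Put $B=Z$ in this case.

For a surgery, take the framing orthonormal. For $N'$ large, choose an embedded
disc $B\subset\R^N\times\R\times\R^{N'}$ with boundary $Z$. We require it to have
the collar $Z\times[0,2\delta]\times0$, and otherwise to lie where the middle
coordinate $t$ exceeds $2\delta$. The framing is normal to $B$ along the collar.
It extends to $m$ orthonormal normal fields on $B$, because the Stiefel manifold
involved is highly connected. So there is an embedding $\Psi$ of a neighbourhood
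of $B\times0$ in $B\times\R^m$ which is the identity on $B$, has isometric
differential along $B$, and equals $(\exp_zy,t,0)$ for $t\le\delta$. We obtain
$M_\varepsilon$ by replacing the tube with the images of two pieces:
$$(Z\times\varepsilon N_L)\cap\{|y|<\delta,\ t\le\delta\}
\quad\text{and}\quad(B\cap\{t\ge\delta\})\times\varepsilon a(L)S^{m-1}.$$

In both cases, $M_\varepsilon$ is diffeomorphic to $M'$ for small $\varepsilon$,
and it equals $M$ outside an $O(\varepsilon)$-neighbourhood of $B$. Near a point
$x\in Z$, it is the image of a piece of $\R^{n-m}\times\varepsilon Y$ under an
embedding independent of $\varepsilon$, whose differential at $x$ is isometric.
The same holds near $x\in B\setminus Z$ with a thin cylinder in place of
$\varepsilon Y$. Finitely many such charts cover $B$. This gives \eqref{growth}
uniformly, and shows that the symmetric difference of $M$ and $M_\varepsilon$ has
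volume $O(\varepsilon^{m-1})$.

Now consider rescalings $\sigma_j$. If $r_j$ is bounded below, the limit is empty
or a copy of $M$. If $r_j\to0$ and the limit is not empty, we may assume
$x_j\to x\in M\cup B$. For $x\notin B$ the limit is a plane. For $x\in B$, the
rescaled chart at $x$ subconverges in $C^1_{\rm loc}$ to an affine isometry.
Outside a compact set, $Y$ is a plane, together with a half-cylinder in the case
of a surgery. So the nonempty limits of rescalings of $Y$ are copies of $Y$,
planes and cylinders.
\end{proof}

We turn to the topology. We use the following result of Jammes \cite[\S3]{Ja}.

\begin{proposition}\label{jammes}
Let $M_1$, $M_2$ be closed connected manifolds of dimension $n\ge3$. Suppose that
they are both oriented and cobordant as oriented manifolds, or both non-orientable
and cobordant. Then $M_2$ is obtained from $M_1$ by finitely many surgeries of
degree at most $n-2$.
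\end{proposition}

Let $G_m$ act on $\K P^2$ through its linear action on the affine chart $\K^2$.

\begin{lemma}\label{bundles}
In positive dimension, every unoriented cobordism class contains an
$\R P^2$-bundle with structure group $G_2$. Every oriented class contains a
$\C P^2$-bundle with structure group $G_4$ over an oriented base. The bases may be
disconnected or empty.
\end{lemma}

\begin{proof}
The unoriented case is essentially due to Stong \cite{Stg}; here is the
computation. By Thom \cite{Th}, the unoriented cobordism ring is polynomial, with
one generator in each degree $n$ such that $n+1$ is not a power of $2$. Any
manifold whose Stiefel--Whitney number $s_n$ (the $n$-th power sum) is nonzero can
serve as this generator. Our bundles are stable under disjoint unions and under
products with arbitrary manifolds, so it is enough to find generators among them.

Consider $P(L_1\oplus L_2\oplus\R)$ over $\R P^i\times\R P^j$, where $i+j=n-2$ and
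$L_1,L_2$ are the tautological line bundles, with classes $u,v$. If $x$ is the
tautological class of the projective bundle, its power sum class is
$x^n+(x+u)^n+(x+v)^n$. Integration over the fibre is the divided difference at
$x=0,u,v$. It gives
$$\frac{u^{n+1}+v^{n+1}+(u+v)^{n+1}}{uv(u+v)}\in\mathbb Z_2[u,v].$$
This polynomial is nonzero when $n+1$ is not a power of $2$. Choose $i,j$ so that
it contains $u^iv^j$.

For the oriented case, F\"uhring \cite[Theorem 1.3]{Fu} proves that every class of
positive dimension contains a $\C P^2$-bundle $\pi:T\to A$, with $A$ closed and
oriented and with structure group $SU(3)\rtimes\mathbb Z_2$. Here $\mathbb Z_2$
acts by conjugation. The stabilizer of a point acts through $G_4$, so we only need
to produce a section.

The structure group acts on $\C^3$ and preserves complex lines. Hence the
tautological bundle $\ell$ is defined on $T$ as a real plane bundle, and
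$\ell\oplus\ell$ is oriented. Let $e\in\Omega^4(T)$ be its Euler class in oriented
cobordism. Its Euler number on a fibre is $\pm1$, so $w=\pi_!e\in\Omega^0(A)$
restricts to $\pm1$ at each point. Since $A$ is finite-dimensional, $w$ is
invertible.

Represent the class $(\pi^*(w^{-1})\,e)\cap[T]$ by a map $f:Z\to T$. Its image
under $\pi$ is $(w^{-1}w)\cap[A]=[A]$, so $\pi\circ f$ is bordant to the identity
of $A$. Therefore $(\pi\circ f)^*T$ is cobordant to $T$, and $f$ gives a section
of it.
\end{proof}

\begin{proposition}\label{top}
Every closed connected manifold of dimension $n\ge2$ is obtained from $S^n$ by
finitely many modifications.
\end{proposition}

\begin{proof}
For $n=2$ this follows from the classification of surfaces. For $n\ge3$, let
$T=P\times_{G_m}\K P^2\to Z$ be a bundle cobordant to $M$, as in
Lemma~\ref{bundles}. We use oriented cobordism and $m=4$ if $M$ is orientable, and
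$m=2$ otherwise.

The inversion $y\mapsto y/|y|^2$ identifies $\K P^2$ equivariantly with the
blow-up at $0$ of $S^m=\K^2\cup\{\infty\}$. So $T$ is the blow-up, along a
section, of the sphere bundle $P\times_{G_m}S^m$. This sphere bundle bounds a disc
bundle.

Let $X_0$ be $S^n$ if $M$ is orientable. Otherwise let it be the non-orientable
$S^{n-1}$-bundle over the circle obtained from $S^n$ by a surgery of degree~$0$.
Let $X$ be the connected sum of $X_0$ and of all the components of the sphere
bundle, formed away from the section. Both $X_0$ and $X$ bound, so
Proposition~\ref{jammes} leads from $X_0$ to $X$. The blow-up of $X$ along the
section is cobordant to $T$, and it is orientable exactly when $M$ is. A second
application of Proposition~\ref{jammes} leads from it to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\eta(M)$ be the infimum of the entropies of the Euclidean embeddings of $M$.
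Apply \eqref{usc} to Proposition~\ref{glue} and then let $L\to\infty$. By
Lemmas~\ref{neck} and~\ref{flat}, every modification satisfies
$$\eta(M')\le\max\{\eta(M),16/9\}.$$
Since $\eta(S^n)\le\Lambda$, Proposition~\ref{top} gives $\eta(M)\le16/9$ for all
$M$. Lemma~\ref{compare} gives the bound on $V_{\mathcal M}(M)$.
\end{proof}

\section{Surgeries of small degree}\label{small}

We use the same embeddings, but replace the entropy by a quantity which allows
arbitrary test maps. For an $n$-fold $\Sigma\subset\R^N$, put
$$\Theta(\Sigma)=\sup_\mu\inf_u\frac{\int_\Sigma|du|^n}
{n^{n/2}\omega_n\Var_\mu(u)^{n/2}}.$$
Here $\mu$ runs over the probability measures on $\Sigma$ without atoms. The map
$u$ runs over the smooth compactly supported maps from $\R^N$ to Euclidean spaces
such that $\Var_\mu(u)=\int|u|^2d\mu-|\int u\,d\mu|^2$ is positive. Finally,
$|du|$ is the Hilbert--Schmidt norm of the differential along $\Sigma$. See
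\cite{Vi} for a related formulation of conformal eigenvalues using measures.

The quantity $\Theta$ is invariant under similarities. Let $M$ be a closed
submanifold, and let $\mu$ be the volume measure of a conformal metric $\tilde g$
of volume $1$. Then
$\lambda_1\Var_\mu(u)\le\int|du|^2_{\tilde g}\,d\mu\le(\int_M|du|^n)^{2/n}$, and
hence
\begin{equation}\label{theta}
\nu(M)\le\Theta(M)^{2/n}\,\nu(S^n).
\end{equation}

By \eqref{growth}, a logarithmic cut-off between radii $r$ and $Rr$ has $n$-energy
$O((\log R)^{1-n})$ as $R\to\infty$. So in the definition of $\Theta$ we may also
use bounded maps of finite $n$-energy which are smooth near $\Sigma$. Hersch's
centring argument \cite{He} gives $\Theta(S^n)\le1$.

\begin{lemma}\label{usc2}
If $\Sigma_j$ degenerates into $\mathcal C$, then
$\limsup_j\Theta(\Sigma_j)\le\sup_{\mathcal C}\Theta$.
\end{lemma}

\begin{proof}
Let $\mu_j$ be probability measures without atoms on $\Sigma_j$, and let $I_j$ be
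the corresponding infima over $u$. We must bound $\limsup I_j$. After rescaling,
we may assume that $\mu_j(\bar B(0,2))\ge1/2$ and that every ball of radius $1/2$
has mass less than $1/2$. Pass to a subsequence such that $\Sigma_j\to\Sigma$ and
$\mu_j\to\mu$ on $\R^N\cup\{\infty\}$. Every atom of $\mu$ has mass at most $1/2$.

If $\mu$ has an atom of mass $\theta>0$, take logarithmic cut-offs around it. Their
variance is close to $\theta(1-\theta)$, and their energy is arbitrarily small,
uniformly in $j$. So $I_j\to0$.

If $\mu$ has no atoms but charges the complement of $\Sigma$, take $u$ of positive
variance supported in that complement. Its energy on $\Sigma_j$ tends to $0$, so
again $I_j\to0$.

In the remaining case $\mu$ is admissible for $\Sigma$. The energy and the variance
of each fixed $u$ converge, so $\limsup I_j\le\Theta(\Sigma)$.
\end{proof}

The limits of the necks are conformal to the model spaces used by B.~Ammann,
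M.~Dahl and E.~Humbert \cite{ADH} in their surgery formula for the Yamabe
invariant. We test them with maps which fail to be conformal in one direction only.

\begin{proposition}\label{model}
Let $1\le\kappa\le n-2$ and $m=n-\kappa+1$. For $0\le c\le1$,
$$\Theta(\R^{\kappa-1}\times K_c)\le
T_{n,\kappa}:=\left(1+\frac{\kappa(\kappa+2)}{2(n+1)(n-\kappa-1)}\right)^{1/2}.$$
\end{proposition}

\begin{proof}
Put $\Sigma=\R^{\kappa-1}\times K_c$. Let $X$ be the complete simply connected
$\kappa$-manifold of constant curvature $-c^2$. For $c=0$ we have
$\Sigma=X\times S^{m-1}$. For $c>0$, use the coordinates
$(x,y)\in\R^{\kappa-1}\times\R^m$ and write $y=\rho\xi$. The metric of $\Sigma$ is
$$dx^2+d\rho^2+c^2\rho^2d\xi^2
=c^2\rho^2\left(\frac{dx^2+d\rho^2}{c^2\rho^2}+d\xi^2\right).$$
So away from the axis $\{y=0\}$ it is conformal to $X\times S^{m-1}$, and the axis
is the sphere at infinity $\partial X$ minus a point.

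\emph{The test maps.} Identify all tangent spaces of $X$ with $\R^\kappa$ by radial
parallel transport from an origin. For $z\in X$, let
$(r,\theta)\in[0,\infty)\times S^{\kappa-1}$ be polar coordinates centred at $z$.
Put $S=\sinh(cr)/c$, or $S=r$ if $c=0$, and
$$\Phi_z(r,\theta,\xi)=\frac{(S\theta,\xi)}{\sqrt{1+S^2}}
\in S^n\subset\R^\kappa\times\R^m.$$
This is a diffeomorphism from $X\times S^{m-1}$ onto $S^n\setminus S^{\kappa-1}$.
For $c>0$, the map $(\theta\tanh cr,\ \xi/\cosh cr)$ is a M\"obius transformation
of the variable $(x,y)\in\R^n$. We get $\Phi_z$ from it by dividing the first
component by $c$ and renormalizing. Thus, for all $c$, the map $\Phi_z$ is
injective on $\Sigma$ and extends smoothly to a neighbourhood of $\Sigma$.

For $b$ in the open unit ball $B^m$ of $0\times\R^m$, consider the M\"obius
transformation of $S^n$ and its Jacobian
$$\gamma_b(w)=\frac{w_\parallel-b+\sqrt{1-|b|^2}\,w_\perp}{1-\langle b,w\rangle},
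\qquad J_b(w)=\left(\frac{\sqrt{1-|b|^2}}{1-\langle b,w\rangle}\right)^n,$$
where $w_\parallel$ and $w_\perp$ are the components of $w$ parallel and orthogonal
to $b$. Our test maps are $u_{z,b}=\gamma_b\circ\Phi_z$.

\emph{Their variance.} Let $\mu$ be a probability measure on $\Sigma$ without
atoms, and put $V(z,b)=\int u_{z,b}\,d\mu$. Identify $X\cup\partial X$ radially
with the closed unit ball $\bar B^\kappa$. As $z\to\zeta\in\partial X$, the map
$\Phi_z$ tends to $(-\zeta,0)$ except at one point at most. As $b$ tends to a unit
vector $b_0$, the map $\gamma_b$ tends to $-b_0$ locally uniformly on
$S^n\setminus\{b_0\}$. By dominated convergence, $V$ extends continuously to
$\bar B^\kappa\times\bar B^m$, and on the boundary of this product
$$V(z,b)=(-\sqrt{1-|b|^2}\,z,\,-b).$$
There $\langle V(z,b),(z,b)\rangle<0$. By Brouwer's theorem, $V$ vanishes at an
interior point, and at that point $\Var_\mu(u_{z,b})=1$.

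\emph{Their energy.} For $w=(w',w'')\in S^n$, put $s=|w'|^2$. At the point
$w=\Phi_z(r,\theta,\xi)$ this equals $S^2/(1+S^2)$. In the product metric,
$d\Phi_z$ multiplies lengths by $(1+S^2)^{-1/2}$ in the $n-1$ directions of
$\theta$ and $\xi$. In the radial direction it multiplies them by
$$\frac{S'}{1+S^2}=\frac{\sqrt{1-t}}{\sqrt{1+S^2}},\qquad t=(1-c^2)s.$$
Let $\psi(t)=e^{-t/2}(1-t)^{-1/2}$, which is increasing on $[0,1)$. Then
$$\frac{|d\Phi_z|^n}{n^{n/2}\operatorname{Jac}\Phi_z}
=\frac{(1-t/n)^{n/2}}{\sqrt{1-t}}\le\psi(t)\le\psi(s).$$
Let $\E$ now denote the mean over $S^n$. By conformal invariance of the energy,
$$\int_\Sigma|du_{z,b}|^n\le n^{n/2}\omega_n\,\E[\psi(s)J_b].$$
On a level set of $s$, the function $J_b$ is a convex function of
$\sqrt{1-s}\,\langle b,\xi\rangle$, and $\langle b,\xi\rangle$ is symmetrically
distributed. So the mean of $J_b$ on this level set is nonincreasing in $s$.
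Chebyshev's correlation inequality and $\E J_b=1$ give
$\E[\psi(s)J_b]\le\E\psi(s)$.

Finally, $e^{-s}\le1-s+s^2/2$, and $s$ has the Beta distribution with parameters
$(\kappa/2,m/2)$. Hence
\[
(\E\psi(s))^2\le\E\frac{e^{-s}}{1-s}\le1+\frac12\,\E\frac{s^2}{1-s}
=1+\frac{\kappa(\kappa+2)}{2(n+1)(m-2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Consider a surgery of degree $p<\kappa$, and put $m=n-p$. By Lemma~\ref{neck},
$\R^p\times N_L$ degenerates into the class of the $\R^p\times K_c$. This class
contains the plane and the cylinder. Since $T_{n,p+1}\le T_{n,\kappa}$,
Lemma~\ref{usc2} and Proposition~\ref{model} give
$\limsup_L\Theta(\R^p\times N_L)\le T_{n,\kappa}$.

Let $\vartheta(M)$ be the infimum of $\Theta$ over the Euclidean embeddings of $M$.
Applying Lemma~\ref{usc2} to Proposition~\ref{glue} and letting $L\to\infty$, we
find that the surgery satisfies
$$\vartheta(M')\le\max\{\vartheta(M),T_{n,\kappa}\}.$$
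Since $\vartheta(S^n)\le1$, induction on the number of surgeries gives
$\vartheta(M)\le T_{n,\kappa}$. The theorem follows from \eqref{theta}.
\end{proof}

\end{document}
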